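\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\KK{{\mathbb K}}
\newcommand\Zset{{\mathbb Z}}
\newcommand\HH{{\mathcal H}}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\Rhat{\widehat{R}}
\DeclareMathOperator\Fract{Fract}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\Pspec{P{.}Spec}

\begin{document}

\title[A short proof of Poisson catenarity]{A short proof of Poisson catenarity for Poisson nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Goodearl and Launois that Poisson nilpotent algebras have catenary Poisson prime spectra. The main observation is that in a Poisson-Cauchon extension $A[X]$, each formal derivative of a homogeneous Poisson-normal element is Poisson-normal modulo the preceding ones. Neither the stratification theory of Poisson spectra nor a classification of torus-invariant Poisson primes is needed.
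\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Our purpose is to simplify the proof of a theorem of Goodearl and Launois \cite{GL}: in a Poisson nilpotent algebra, the length of a saturated chain of Poisson prime ideals depends only on its endpoints. The algebras in question include the coordinate rings of matrix varieties and of Schubert cells, with their standard brackets. The theorem is the semiclassical counterpart of catenarity for quantum nilpotent algebras, due to the same authors \cite{GLq}, and their two proofs run in parallel. To our knowledge, the proof in \cite{GL} is the only one so far available in the Poisson case.

\subsection{Poisson nilpotent algebras}
Let $R = \KK[x_1,\dots,x_N]$ be a polynomial ring with a Poisson bracket, and put $R_k := \KK[x_1,\dots,x_k]$ for $0 \le k \le N$.

\begin{definition}[{\cite[Definition 5.1]{GY}}]  \label{def.PNA}
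The algebra $R$ is \emph{Poisson nilpotent}, or a \emph{Poisson-CGL extension}, if a torus $\HH$ acts rationally on it by Poisson automorphisms, and for each $k = 1,\dots,N$ there are an element $h_k \in \Lie\HH$ and a locally nilpotent derivation $\de_k$ of $R_{k-1}$ such that
\begin{enumerate}
\item[(i)] $x_k$ is an $\HH$-eigenvector whose $h_k$-eigenvalue is nonzero;
\item[(ii)] $\{x_k,a\} = (h_k\cdot a)\,x_k + \de_k(a)$ for all $a \in R_{k-1}$.
\end{enumerate}
\end{definition}

We write $\Pspec R$ for the set of prime ideals of $R$ that are Poisson ideals. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.2]{GL}}]  \label{mainthm}
Let $R$ be a Poisson nilpotent algebra. For $P \subseteq Q$ in $\Pspec R$, every saturated chain in $\Pspec R$ from $P$ to $Q$ has length $\dim R/P - \dim R/Q$. In particular, $\Pspec R$ is catenary.
\end{theorem}

\subsection{Comparison with the original proof}
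We keep the outline of \cite{GL}. Catenarity follows once comparable Poisson primes are separated by Poisson-normal elements. It is enough to separate the $\HH$-stable ones, and this is done by adjoining one variable $X$ at a time to an algebra $A$. The three substantial parts of that proof are replaced as follows.

The main change is in the inductive step. In \cite[Section 5]{GL}, one first determines the $\HH$-stable Poisson primes of $A[X]$ over a given prime of $A$, in terms of an element of a quotient field which makes $\de$ inner. Separating elements then come from a study of leading coefficients of linear polynomials and a lemma on locally nilpotent derivations. Here we start with a Poisson-normal element of $A[X]$ and \emph{differentiate it with respect to $X$ until it leaves the smaller prime}. A single identity shows that the result is Poisson-normal modulo that prime (Lemma \ref{derivs}).

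Second, the reduction to $\HH$-stable primes in \cite{GL} depends on the stratification theorem \cite[Theorem 4.2]{Gdm} and on the Poisson centers of certain localizations. We instead choose an element with as few homogeneous components as possible (Theorem \ref{graded.to.all}).

Third, the properties of the Poisson Cauchon map, which \cite{GL} takes from \cite{GLdm, GY}, are obtained in a few lines by recognizing its image as the kernel of a Poisson derivation (Lemma \ref{kernel}).

Apart from elementary facts about noetherian rings and localization, we use only Krull's Principal Ideal Theorem and the formula $\hgt Q + \dim S/Q = \dim S$ for a prime $Q$ of an affine domain $S$ \cite[Theorem 10.1, Corollary 13.4]{Eis}.

\subsection{Notation and conventions}
The base field $\KK$ is an arbitrary field of characteristic zero. Algebras are commutative $\KK$-algebras with $1$, \emph{affine} means finitely generated, and $\dim$ is Krull dimension.

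%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on gradings}  \label{background}

An ideal $I$ of a Poisson algebra $R$ is \emph{Poisson} if $\{R,I\} \subseteq I$. A \emph{Poisson derivation} of $R$ is a linear map obeying the Leibniz rule for the product and for the bracket.

The torus will enter only through its character group $\Gamma$, a free abelian group of finite rank which we write additively. By a \emph{graded Poisson algebra} we mean a Poisson algebra $R = \bigoplus_{\gamma\in\Gamma} R^\gamma$ with
$$
R^\beta R^\gamma + \{R^\beta,R^\gamma\} \subseteq R^{\beta+\gamma} \qquad \forall\, \beta,\gamma \in \Gamma .
$$
The projection of $R$ onto $R^\gamma$ is denoted $\pi_\gamma$. The words ``graded'', ``homogeneous'' and ``degree'' always refer to $\Gamma$. An additive map $\ell : \Gamma \to \KK$ defines an operator on $R$, acting on $R^\gamma$ as the scalar $\ell(\gamma)$, which we call an \emph{Euler derivation}. It is a Poisson derivation and preserves all graded subspaces. The same $\ell$ defines Euler derivations of graded factor algebras and of localizations at homogeneous elements.

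If $\HH$ acts rationally on $R$ by Poisson automorphisms, the eigenspaces make $R$ a graded Poisson algebra. Each $h \in \Lie\HH$ then acts as an Euler derivation, with $\ell(\gamma) = d\gamma(h)$.

The next lemma is standard (compare \cite[Lemmas 1.1, 3.1]{Gdm}).

\begin{lemma}  \label{primes}
Let $P$ be a prime ideal of a Poisson algebra $R$.

{\rm(a)} If $P$ is minimal over a Poisson ideal $I$, then $P$ is Poisson.

{\rm(b)} If $R$ is graded, the span $P^{\mathrm{gr}}$ of the homogeneous elements of $P$ is a prime ideal, and it is Poisson if $P$ is. In particular, primes minimal over graded ideals are graded.
\end{lemma}

\begin{proof}
(a) Let $p \in P$, and let $d = \{r,-\}$ with $r\in R$. Since $PR_P$ is the radical of $IR_P$, we have $up^n \in I$ for some $u \notin P$ and $n \ge 1$. Then $d^n(up^n) \in I \subseteq P$. By the Leibniz rule $d^n(up^n) \equiv n!\,u\,d(p)^n$ modulo $Rp$, so $d(p) \in P$.

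(b) Clearly $P^{\mathrm{gr}}$ is the largest graded ideal inside $P$, and is Poisson if $P$ is. In $R/P^{\mathrm{gr}}$, products of nonzero homogeneous elements are nonzero. Ordering $\Gamma$ lexicographically and looking at top components, we see that $R/P^{\mathrm{gr}}$ is a domain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separation and catenarity}

This section reduces catenarity to a condition on graded Poisson primes.

\begin{definition}
Let $P$ be a Poisson ideal of a Poisson algebra $R$. An element $c\in R$ is \emph{Poisson-normal modulo $P$} if $\{c,R\} \subseteq P + Rc$, or equivalently, if $P+Rc$ is a Poisson ideal. When $P=0$ we call $c$ \emph{Poisson-normal}. The condition can be checked on algebra generators of $R$, and the elements satisfying it are closed under products.

We say that $R$ has \emph{Poisson-normal separation} if, whenever $P \subsetneq Q$ in $\Pspec R$, some $c \in Q\setminus P$ is Poisson-normal modulo $P$. A graded Poisson algebra has \emph{graded separation} if a homogeneous such $c$ exists whenever $P$ and $Q$ are graded. (The latter is called Poisson-normal $\HH$-separation in \cite{GL}.)
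\end{definition}

The following criterion and its proof are taken from \cite[Theorem 3.3, Corollary 3.4]{GL}.

\begin{proposition}  \label{sep.to.cat}
If $R$ is an affine Poisson algebra with Poisson-normal separation, then every saturated chain $P \subsetneq \dots \subsetneq Q$ in $\Pspec R$ has length $\dim R/P - \dim R/Q$.
\end{proposition}

\begin{proof}
We may assume that the chain has length one. Take $c \in Q\setminus P$ Poisson-normal modulo $P$. Some prime minimal over $P+Rc$ lies inside $Q$. It is Poisson by Lemma \ref{primes}(a) and strictly contains $P$, so it equals $Q$. By the Principal Ideal Theorem $\hgt(Q/P) = 1$, and hence $\dim R/P - \dim R/Q = 1$.
\end{proof}

Graded separation evidently passes to factor algebras by graded Poisson ideals. We shall use it in the following form.

\begin{lemma}  \label{all.ideals}
Let $R$ be a noetherian graded Poisson domain with graded separation. Then each nonzero graded Poisson ideal $I$ of $R$ contains a nonzero homogeneous Poisson-normal element.
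\end{lemma}

\begin{proof}
If $I=R$, take $1$. Otherwise $I$ contains a product of primes minimal over $I$. These are nonzero, and they are graded and Poisson by Lemma \ref{primes}. Choose a nonzero homogeneous Poisson-normal element in each factor, and multiply.
\end{proof}

The next statement is \cite[Theorem 3.13]{GL}, which was modelled on \cite[Theorem 5.3]{Gmur}. Our proof uses the familiar device of a shortest element in a graded ring.

\begin{theorem}  \label{graded.to.all}
A noetherian graded Poisson algebra $R$ with graded separation has Poisson-normal separation.
\end{theorem}

\begin{proof}
Let $P \subsetneq Q$ in $\Pspec R$. After factoring out $P^{\mathrm{gr}}$, we may assume that $R$ is a domain and that $P$ has no nonzero homogeneous elements. Choose $f \in Q\setminus P$ with as few nonzero homogeneous components as possible, and let $u = \pi_\alpha(f)$ be one of them. Set
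$$
\Sigma := \{ \sigma \in \Gamma \mid \pi_{\alpha+\sigma}(f) \ne 0 \}, \qquad\quad
M_\gamma := Q \cap \bigoplus_{\sigma\in\Sigma} R^{\gamma+\sigma} \quad (\gamma\in\Gamma).
$$
Then $f \in M_\alpha$ and $R^\beta M_\gamma + \{R^\beta, M_\gamma\} \subseteq M_{\beta+\gamma}$. Since $0 \in \Sigma$, the choice of $f$ gives
\begin{equation}  \label{short}
M_\gamma \cap \ker \pi_\gamma \subseteq P \qquad \forall\, \gamma \in \Gamma.
\end{equation}

The space $\bigoplus_\gamma \pi_\gamma(M_\gamma)$ is a graded Poisson ideal containing $u \neq 0$. By Lemma \ref{all.ideals}, there are $\gamma\in\Gamma$ and $g \in M_\gamma$ such that $c := \pi_\gamma(g)$ is nonzero and Poisson-normal. We show that $g$ separates $P$ and $Q$.

The element $cf - ug \in M_{\alpha+\gamma}$ is killed by $\pi_{\alpha+\gamma}$, so it lies in $P$ by \eqref{short}. As $c,f \notin P$, it follows that $g \in Q \setminus P$. Now let $r \in R^\beta$. Since $c$ is homogeneous and Poisson-normal, $\{c,r\} = r'c$ for some $r' \in R^\beta$. Then $\{g,r\} - r'g \in M_{\beta+\gamma}$ is killed by $\pi_{\beta+\gamma}$, so it too lies in $P$. Thus $g$ is Poisson-normal modulo $P$.
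\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting Poisson-normal elements}

\subsection{Standing hypotheses}  \label{setting}
In this section and the next, $R = A[X]$ is a polynomial ring and a graded Poisson algebra, $A$ is a graded Poisson subalgebra, and $X$ is homogeneous. We assume that
\begin{equation}  \label{ore}
\{X,a\} = h(a)X + \de(a) \qquad \forall\, a \in A,
\end{equation}
where $\de$ is a locally nilpotent derivation of $A$, and $h$ is an Euler derivation of $R$ with $h(X) = \la X$ and $\la \ne 0$. This is the graded form of a \emph{Poisson-Cauchon extension} \cite[Definition 4.4]{GY}.

\subsection{The Poisson Cauchon map as a kernel}
On the graded Poisson algebra $\Rhat := A[X^{\pm1}]$, consider the derivation
$$
E := X^{-1}\{X,-\} - h .
$$
It preserves degrees and stabilizes every graded Poisson ideal of $\Rhat$. It is also a Poisson derivation. Indeed $h$ is one, while by the Jacobi identity
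$$
\{X^{-1}\{X,r\},r'\} + \{r,X^{-1}\{X,r'\}\} = X^{-1}\{X,\{r,r'\}\},
$$
the two terms $\mp X^{-2}\{X,r\}\{X,r'\}$ having cancelled. Hence $B := \ker E$ is a graded Poisson subalgebra of $\Rhat$. Define $\theta : A \to \Rhat$ by
$$
\theta(a) := \sum_{l\ge0} \frac{\de^l(a)}{l!\,(-\la)^l}\, X^{-l}.
$$
This is the Poisson version \cite[Section 3]{GLdm} of Cauchon's deleting derivations map \cite{Cau}. Its description through a kernel is an instance of Dixmier's construction of the constants of a locally nilpotent derivation \cite[4.7.5]{Dix}, here the derivation $XE$ of $A[X^{-1}]$.

\begin{lemma}  \label{kernel}
{\rm(a)} $\theta$ is an isomorphism of graded Poisson algebras from $A$ onto $B$.

{\rm(b)} $\Rhat = \bigoplus_{n\in\Zset} BX^n$, and the summands are the eigenspaces of $E$.
\end{lemma}

\begin{proof}
(a) By \eqref{ore}, $E(aX^n) = \de(a)X^{n-1} - n\la aX^n$ for $a \in A$. So an element $b = \sum_n b_nX^n$ of $\Rhat$, with $b_n \in A$, lies in $B$ exactly when
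$$
n\la\, b_n = \de(b_{n+1}) \qquad \forall\, n\in\Zset .
$$
Solving these equations downward from large $n$, we find that they hold if and only if $b = \theta(b_0)$. Thus $\theta$ is a bijection $A \to B$, whose inverse is the restriction of the constant term map $A[X^{-1}] \to A$. That map is a homomorphism of graded Poisson algebras, because $\{X^{-1},a\} = -h(a)X^{-1} - \de(a)X^{-2}$ lies in $X^{-1}A[X^{-1}]$.

(b) For $a \in A$, the difference $a - \theta(a)$ is a linear combination of the $\de^l(a)X^{-l}$ with $l \ge 1$. Induction on the least $m$ with $\de^m(a) = 0$ gives $a \in \sum_n BX^n$, so this sum is all of $\Rhat$. Finally, $E$ acts on $BX^n$ as $-n\la$, and these scalars are distinct.
\end{proof}

The following construction originates, for quantum algebras, in the proof of \cite[Proposition 2.9]{LLR}. For Poisson algebras, see the proof of \cite[Theorem 4.7]{GY} and \cite[Proposition 4.3]{GL}.

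\begin{proposition}  \label{lift}
Suppose that $A$ is a domain and that $a$ is a nonzero homogeneous Poisson-normal element of $A$. Let $s$ be the largest integer with $\de^s(a) \ne 0$. Then
\begin{equation}  \label{fa}
f_a := \theta(a)X^s = \sum_{l=0}^s \frac{\de^l(a)}{l!\,(-\la)^l}\, X^{s-l}
\end{equation}
is a homogeneous Poisson-normal element of $R$.
\end{proposition}

\begin{proof}
By Lemma \ref{kernel}(a), $b := \theta(a)$ is homogeneous and Poisson-normal in $B$. From $E(b) = 0$ we get $\{X,b\} = h(b)X \in \KK\, bX$. Since $B$ and $X^{\pm1}$ generate $\Rhat$, the ideal $\Rhat b = \Rhat f_a$ is Poisson. Hence for $r\in R$ we can write $\{f_a,r\} = wf_a$ with $w \in \Rhat$. The constant term of $f_a$ is nonzero and $A$ is a domain, so if $w \neq 0$ the lowest power of $X$ occurring in $w$ also occurs in $wf_a \in R$. Therefore $w \in R$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poisson-normal elements in factor algebras}

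\subsection{Derivatives of Poisson-normal elements}
Let $\partial = d/dX$ be the usual $A$-linear derivation of $R = A[X]$. It sends homogeneous elements to homogeneous elements.

\begin{lemma}  \label{derivs}
If $f \in R$ is homogeneous and Poisson-normal, then
$$
I_k := Rf + R\,\partial f + \dots + R\,\partial^k f
$$
is a Poisson ideal of $R$ for every $k \ge 0$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}  \label{key}
\partial\{u,r\} - \{\partial u,r\} - \{u,\partial r\} = \partial(u)h(r) - h(u)\partial(r) \qquad \forall\, u,r \in R .
\end{equation}
Each side is skew-symmetric and is a derivation in each variable, so it suffices to compare them on $A \cup \{X\}$. For $u,r \in A$ both sides vanish. For $u = X$ and $r \in A$ both equal $h(r)$, by \eqref{ore}. This proves \eqref{key}.

By hypothesis $I_0$ is Poisson. Assume that $I_k$ is Poisson, and put $u := \partial^k f$. Since $u$ is homogeneous, $h(u) \in \KK u$. For any $r \in R$, \eqref{key} gives
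$$
\{\partial u, r\} = \partial\{u,r\} - \{u,\partial r\} - \partial(u)h(r) + h(u)\partial(r) \in \partial(I_k) + I_k + R\,\partial u \subseteq I_{k+1}.
$$
Hence $I_{k+1} = I_k + R\,\partial u$ is Poisson.
\end{proof}

\begin{example}
Take the coordinate ring of $2\times2$ matrices with its standard bracket, so that $\{x_{11},x_{22}\} = 2x_{12}x_{21}$. Let $X = x_{22}$ and $a = x_{11}$. Then $f_a$ is the determinant $x_{11}x_{22} - x_{12}x_{21}$. Its derivative $x_{11}$ is not Poisson-normal in $R$, but it is so modulo $f_a$, where $\{x_{11},x_{22}\} \equiv 2x_{11}x_{22}$.
\end{example}

\subsection{Passing graded separation from $A$ to $R$}
Lemma \ref{derivs} says that $f, \partial f, \partial^2 f, \dots$ is a Poisson polynormal sequence. We use it in the customary way (as in \cite[Corollary 5.1]{Yak}), by taking its first term outside a given prime.

\begin{theorem}  \label{step}
If $A$ is noetherian and has graded separation, then $R$ has graded separation.
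\end{theorem}

\begin{proof}
Let $P \subsetneq Q$ be graded Poisson primes of $R$. The graded Poisson primes $P\cap A$ and $Q \cap A$ of $A$ are stable under $h$, hence under $\de$ by \eqref{ore}. In particular, $R(P\cap A)$ is a graded Poisson ideal of $R$. Factoring it out preserves our hypotheses, including those of \S\ref{setting}. So we may assume that $P \cap A = 0$. Then $A$ is a domain to which Lemma \ref{all.ideals} applies.

\emph{Case 1: $Q \cap A \ne 0$.} Choose a nonzero homogeneous Poisson-normal element $a$ of $A$ in $Q \cap A$, and form $f_a$ as in \eqref{fa}. Its coefficients lie in $Q\cap A$, so $\partial^k f_a \in Q$ for all $k \ge 0$. On the other hand, $\partial^s f_a = s!\,a \notin P$. Let $k \ge 0$ be least such that $c := \partial^k f_a \notin P$. By Proposition \ref{lift} and Lemma \ref{derivs} with $f = f_a$, the ideal $P + Rc = P + I_k$ is Poisson. Thus the homogeneous element $c \in Q\setminus P$ is Poisson-normal modulo $P$.

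\emph{Case 2: $Q \cap A = 0$.} Now $P \subsetneq Q$ extend to distinct comparable primes of the principal ideal domain $(\Fract A)[X]$, so $P = 0$. If $X \in Q$, then \eqref{ore} gives $\de(A) \subseteq Q \cap A = 0$, and $X$ itself is Poisson-normal. Suppose then that $X \notin Q$, so that $\Rhat Q \cap R = Q$. The nonzero graded Poisson ideal $\Rhat Q$ is $E$-stable, so by Lemma \ref{kernel}(b) it contains a nonzero element of some $BX^n$, and hence of $B$. By Lemma \ref{kernel}(a), $\theta^{-1}(\Rhat Q \cap B)$ is therefore a nonzero graded Poisson ideal of $A$. Choose in it a nonzero homogeneous Poisson-normal element $a$ of $A$. Then $0 \ne f_a \in \Rhat Q \cap R = Q$, and $f_a$ is homogeneous and Poisson-normal by Proposition \ref{lift}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Grade $R$ by the characters of $\HH$ as in Section \ref{background}. By Definition \ref{def.PNA}, each extension $R_k = R_{k-1}[x_k]$ satisfies the hypotheses of \S\ref{setting}. The field $R_0 = \KK$ has graded separation vacuously, so $R = R_N$ has it by Theorem \ref{step} and induction. Theorem \ref{graded.to.all} shows that $R$ has Poisson-normal separation, and Proposition \ref{sep.to.cat} finishes the proof.
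\end{proof}

\begin{remark}
The argument also yields \cite[Theorem 6.2]{GL}, which asserts Poisson-normal separation and catenarity when the generators $x_1,\dots,x_N$ in Definition \ref{def.PNA} are allowed to be algebraically dependent. Put $A := R_{k-1}$, $h := (h_k\cdot)$ and $\de := \de_k$. For $a,b \in A$, the Jacobi identity for $x_k$, $a$, $b$ reduces to
$$
\de(\{a,b\}) = \{\de(a),b\} + \{a,\de(b)\} + h(a)\de(b) - \de(a)h(b).
$$
Since $h$ is a Poisson derivation, this is exactly the condition for \eqref{ore} to extend the bracket of $A$ to a Poisson bracket on the polynomial ring $A[X]$ \cite[Theorem 1.1]{Oh}. Give $X$ the degree of $x_k$. Then $A[X]$ is as in \S\ref{setting}, and $R_k$ is its factor by a graded Poisson ideal. So graded separation passes from $R_{k-1}$ to $A[X]$ and then to $R_k$, and we conclude as above.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%
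\end{document}
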